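# Magnetic susceptibility of the quark condensate at finite quark-chemical potential: from the Nambu-Goldstone phase to weak coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the susceptibilities $\chi_{\rm M}$ and $\chi_{\rm E}$ of the quark condensate in static magnetic and electric fields at finite quark-chemical potential $\mu$. In chirally restored QCD we obtain the induced tensor condensate in closed form through order $g^3$, for any ratio of $\mu$ to the temperature $T$. Both susceptibilities have finite chiral limits. Their difference measures the breaking of Lorentz invariance and first appears at two loops. In the cold limit of unpaired matter it is $\chi_{\rm E}-\chi_{\rm M}=7\alpha_s/(18\pi\mu^2)$. For a two-flavour colour superconductor in the mean-field approximation we also find closed forms, with a difference of order $1/\mu^2$. In the Nambu-Goldstone phase of the instanton-based quark model with a dipole form factor, we prove that the two susceptibilities are equal and constant up to $\mu=379$ MeV. This corrects an earlier report that they fall by half.

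## I. Introduction

An external electromagnetic (EM) field polarizes the quark condensate. The strength of this response, introduced by Ioffe and Smilga [1], is defined in Euclidean space by

$$
\langle\bar q\sigma_{\mu\nu}q\rangle_F=e_qF_{\mu\nu}\,\tau,\qquad \tau=-\chi\,\langle\bar qq\rangle . \tag{1}
$$

Here $e_q$ is the quark charge, $\tau$ is the tensor coefficient and $\chi$ is the magnetic susceptibility, both positive in vacuum. A medium distinguishes the response to $F_{12}$ (label M) from the response to $F_{34}$ (label E). We take the field to be static and then send its wave number to zero, as in Ref. [2].

Nam, Ryu, Musakhanov and Kim [3] studied both responses at $T=0$ in the nonlocal quark model based on the instanton vacuum [4]. They reported that $\chi$ falls by about half before chiral restoration at $\mu_c\approx320$ MeV, with a small splitting between $\chi_{\rm M}$ and $\chi_{\rm E}$. They left the region above $\mu_c$ open. The temperature dependence at $\mu=0$ has since been obtained in nonlocal models [5] and on the lattice [6, 7].

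To our knowledge, the in-medium tensor coefficient is known in perturbative QCD only for free quarks [6, 7]. The closest interacting calculation is that of Ferreira *et al.* [8], who obtained the ordinary EM susceptibilities through order $g^3$. Those follow from the vector-vector correlator of massless quarks and do not determine the chirally odd quantity (1).

Our main result is $\tau_{\rm M}$ and $\tau_{\rm E}$ in QCD through order $g^3$, Eqs. (25) and (26), with the cold limit in Eq. (27). We also solve the $\mu$ dependence of the model of Ref. [3] exactly in the Nambu-Goldstone (NG) phase, and we treat the two-flavour colour-superconducting (2SC) phase in mean field.

Section II sets up the propagator and the two-loop integrals. Section III derives and discusses the susceptibilities in the three regimes. Section IV contains our conclusions.

## II. Quark propagator and loop integrals at finite quark-chemical potential

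We use Hermitian Dirac matrices, $\sigma_{\mu\nu}=\frac i2[\gamma_\mu,\gamma_\nu]$ and $\hat p=\gamma\cdot p$. The Dirac operator is $i\hat P+m$, with $[P_\mu,P_\nu]=ie_qF_{\mu\nu}$. Let the field lie in the plane $(\alpha,\beta)=(1,2)$ or $(3,4)$, and put $f=e_qF_{\alpha\beta}$ and $\Sigma=\sigma_{\alpha\beta}$. The parts of $p$ within and orthogonal to this plane are $p_\parallel$ and $p_\perp$.

Once the Schwinger phase is removed, operator products become, to first order in $f$,

$$
O_1\star O_2=O_1O_2+\tfrac{if}{2}\left(\partial_\alpha O_1\,\partial_\beta O_2-\partial_\beta O_1\,\partial_\alpha O_2\right), \tag{2}
$$

where the derivatives act on momenta. Quark frequencies are $p_4=(2n+1)\pi T+i\mu$. A static electric potential shifts $\mu$ locally, so $\partial_4$ means $-i\partial/\partial\mu$ at fixed $n$. We therefore never integrate by parts in $p_4$.

From $\hat P^2=P^2+f\Sigma$, the propagator is $S=G+S_1$, with

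$$
G=\frac{m-i\hat p}{p^2+m^2},\qquad S_1=-f\,\frac{(m-i\hat p_\perp)\Sigma}{(p^2+m^2)^2}. \tag{3}
$$

Using $\gamma_\alpha\Sigma=i\gamma_\beta$ and $\gamma_\beta\Sigma=-i\gamma_\alpha$, we find through first order in $m$

$$
\begin{aligned}
S_1\Sigma G+G\Sigma S_1&=2f\left[p_\perp^2+im(\hat p_\perp+\hat p)\right]/p^6,\\
\tfrac i2\left(\partial_\beta G\,\Sigma\,\partial_\alpha G-\partial_\alpha G\,\Sigma\,\partial_\beta G\right)&=-1/p^4+2(p_\parallel^2+im\hat p_\parallel)/p^6,\\
G\Sigma\,\partial_\alpha G-\partial_\alpha G\,\Sigma G&=-2(m\gamma_\beta-ip_\beta)/p^4 .
\end{aligned} \tag{4}
$$

The last line holds with the opposite sign when $\alpha$ and $\beta$ are exchanged at fixed $\Sigma$. For any insertion $K$, Eqs. (2) and (4) give

$$
{\rm tr}\,[\Sigma\,S\star K\star S]={\rm tr}\left[\left(G\Sigma G+\frac f{p^4}+\frac{4imf\hat p}{p^6}\right)K\right]-\frac{if}{p^4}\,{\rm tr}\left[(m\gamma_\parallel-ip_\parallel)\cdot\partial_\parallel K\right]. \tag{5}
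$$

As a check, $K=i\hat p+m$ returns ${\rm tr}\,\Sigma S=-4mf/p^4$. The choices $K=1$ and $K=\gamma_\lambda$ return $-\partial_m$ and $i\partial_\lambda$ of this trace, as they must.

We work in $D=d+1=4-2\epsilon$ dimensions with $\overline{\rm MS}$ scale $\Lambda$, and write $\int_p$ for a Matsubara sum-integral. Define $I_n^j=\int_p p_4^j/p^{2n}$ and $I_n=I_n^0$. Primes on $I_n$, and on $L$ below, denote $\partial/\partial\mu$. The one-loop integrals obey

$$
I_{n+1}^{j+2}=\left(1-\frac d{2n}\right)I_n^j,\qquad I_n'=-2inI_{n+1}^1,\qquad I_2''=4(d-5)I_3 . \tag{6}
$$

Their standard values, up to $O(\epsilon)$, are $I_1=-T^2/24-\mu^2/8\pi^2$ and

$$
16\pi^2I_2=\frac1\epsilon+L,\qquad L=2\ln\frac{\Lambda}{4\pi T}-2\,{\rm Re}\,\psi\!\left(\frac12+\frac{i\mu}{2\pi T}\right), \tag{7}
$$

where $\psi$ is the digamma function. The bosonic counterpart of $I_1$ is $b=T^2/12$. Three products will occur:

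$$
A=I_2^{\,}I_2^{\,},\qquad B=\tfrac12I_1'I_2'=-4I_2^1I_3^1=(d-4)I_2^{-1}I_2^1,\qquad C=I_3(I_1-b). \tag{8}
$$

The products $B$ and $C$ are finite, and at $d=3$

$$
H\equiv(16\pi^2)^2(C-B)=2\mu L'+\tfrac14(\mu^2+\pi^2T^2)L''. \tag{9}
$$

At two loops, let $p$ and $q$ be quark momenta, let $k=p-q$, and write

$$
[N]_{n_1n_2n_3}=\int_{p,q}\frac{N}{p^{2n_1}q^{2n_2}k^{2n_3}} .
$$

We need only $X=[1]_{211}$ and $Z=[k_4^2]_{221}$. We reduce them by spatial integration by parts at fixed frequencies, a method developed in Refs. [9–11].

Let $U_{n_1n_2n_3}$ be the spatial integral with $N=1$, and let $(x_1,x_2,x_3)=(p_4,-q_4,-k_4)$, so that $\sum x_i=0$. For each permutation $(i,j,l)$ of $(1,2,3)$, the vanishing of the spatial divergence $\partial/\partial\mathbf p_i\cdot\mathbf p_i$ at fixed $\mathbf p_l$ gives $R_{ij}U=0$, where

$$
R_{ij}=d-2n_i-n_j+n_j\,\mathbf j^+(\mathbf l^--\mathbf i^-)+2x_i\left(n_ix_i\,\mathbf i^+-n_jx_j\,\mathbf j^+\right) \tag{10}
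$$

and $\mathbf i^\pm$ shifts $n_i$ by $\pm1$. Applying $x_3R_{23}+x_2R_{32}$ to $U_{211}$ yields

$$
-(d-3)x_1U_{211}+x_2U_{121}+x_3U_{112}=x_2U_{220}+x_3U_{202}.
$$

This equation and its two cyclic permutations have the solution

$$
(d-2)(d-5)U_{211}=U_{022}-\left[1+(d-4)\frac{x_2}{x_1}\right]U_{220}-\left[1+(d-4)\frac{x_3}{x_1}\right]U_{202}. \tag{11}
$$

The frequency $x_1$ is fermionic and never vanishes. In the frequency sum, the term odd in $k_4$ drops out and $U_{022}$ cancels $U_{202}$. This determines $X$.

For $Z$, put $Y=[p_4k_4]_{311}$. We apply $R_{12}-R_{21}$ to $U_{211}$ and $k_4(x_2R_{12}+x_1R_{21})$ to $U_{221}$. Summing over frequencies and using the symmetry $p\leftrightarrow q$ gives

$$
4Y=2X-A+2C+Z,\qquad 4Y=(d-6)Z+(4-d)A+B. \tag{12}
$$

Equations (11) and (12) thus give

$$
X=\frac{B-A}{(d-2)(d-5)},\qquad Z=\frac{2X+(d-5)A+2C-B}{d-7}. \tag{13}
$$

## III. Magnetic and electric susceptibilities at finite $\mu$

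**NG phase.** We begin at $T=0$ and small $\mu$. Let $\mu_0$ be the lowest energy per quark of baryonic matter, about 308 MeV at the physical quark masses. For $\mu<\mu_0$ the ground state is the vacuum. The tensor bilinear and the EM current conserve quark number, so $\mu$ drops out of their correlator and $\chi_{\rm M}=\chi_{\rm E}=\chi(0)$. This is an instance of Cohen's Silver Blaze property [12].

We now show that the model of Ref. [3] has the same property. With $\bar p=(\mathbf p,p_4+i\mu)$, real $p_4$ and $s=\bar p^2$, its quark mass is $M=M_0(1+s/2\Lambda_0^2)^{-2}$, where $\Lambda_0=600$ MeV. The trace found in Ref. [3], before it is approximated there, and the gap equation of Ref. [4] give

$$
\tau=4N_c\int\!\frac{d^4p}{(2\pi)^4}\,\frac{M-2\bar p_\parallel^2\,dM/ds}{(s+M^2)^2},\qquad \frac NV=4N_c\int\!\frac{d^4p}{(2\pi)^4}\,\frac{M^2}{s+M^2}, \tag{14}
$$

with $N/V=(200\ {\rm MeV})^4$. These integrands, and the integrand $M/(s+M^2)$ of the condensate, are decaying rational functions. They are singular only where $s+M^2=0$. With $s=-2\Lambda_0^2w^2$, that condition reads

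$$
w(1-w^2)^2=\pm M_0/(\sqrt2\Lambda_0). \tag{15}
$$

For $w=u+iv$, the imaginary part of the left side is

$$
v\left[v^4+2(1-5u^2)v^2+(1-u^2)(1-5u^2)\right].
$$

A root with $u^2<1/5$ must therefore be real. The left side of Eq. (15) is then smaller in modulus than $16/(25\sqrt5)<0.29$. On the other hand, dropping $M^2$ from the denominator of the vacuum gap equation gives $N/V<N_cM_0^2\Lambda_0^2/6\pi^2$, so that $M_0/(\sqrt2\Lambda_0)>0.34$. Hence no root has $u^2<1/5$.

In the strip $0\le{\rm Im}\,\bar p_4\le\mu$ we have $4\Lambda_0^2u^2=|s|-{\rm Re}\,s\le2\mu^2$. The strip is thus free of singularities when $\mu^2<2\Lambda_0^2/5$, and the $\bar p_4$ contour can be moved to the real axis. The vacuum value of $M_0$ then still solves the gap equation, and on this branch

$$
\chi_{\rm M}(\mu)=\chi_{\rm E}(\mu)=\chi(0)\qquad\text{for}\quad\mu<\sqrt{2/5}\,\Lambda_0\approx379\ {\rm MeV}. \tag{16}
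$$

This range contains the whole NG phase of Ref. [3]. The decrease reported there cannot occur if the dipole form factor is used in both of Eqs. (14). The reported splitting comes from discarding terms linear in $p_4$, which do not integrate to zero because the denominator depends on $\bar p^2$. Our proof does not cover the exact zero-mode form factor, which has a branch point at $s=0$. However, any variation it produces below $\mu_0$ has no counterpart in QCD.

**Chirally restored QCD.** At large $\mu$ or $T$, both $\tau$ and $\langle\bar qq\rangle$ are proportional to the current mass $m$. We keep this linear term, which fixes the chiral limit of $\chi$. Equation (3) gives the one-loop value $\tau_{\rm M}=\tau_{\rm E}=4N_cmI_2$.

At order $g^2$, one-gluon exchange between two quark loops vanishes by the colour trace. In Feynman gauge, the self-energy and vertex diagrams together give

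$$
\delta\langle\bar q\Sigma q\rangle=g^2C_FN_c\int_{p,k}\frac1{k^2}\,{\rm tr}\left[\Sigma\,S\star K\star S\right],\qquad K=\gamma_\lambda S(p-k)\gamma_\lambda, \tag{17}
$$

where $C_F=(N_c^2-1)/2N_c$. The contraction in $D$ dimensions is

$$
K=\frac{Dm+i(D-2)\hat q}{q^2}-f\,\frac{\left[(D-4)m-i(6-D)\hat q_\perp\right]\Sigma}{q^4}. \tag{18}
$$

We write the bare coefficient as $4N_cm_0(I_2+g^2C_FJ)$, with $m_0$ the bare mass. Inserting Eq. (18) into Eq. (5) and collecting the terms of order $mf$, we obtain

$$
\begin{aligned}
J={}&\left[2(6-D)\,p_\perp\!\cdot q_\perp+(D-4)(p^2-2p_\parallel^2)\right]_{221}\\
&+DX-4(D-2)[p\cdot q]_{311}\\
&+2(D-2)X+\left[2D\,p_\parallel\!\cdot q_\parallel-2(D-2)q_\parallel^2\right]_{221}.
\end{aligned} \tag{19}
$$

The first line comes from $G\Sigma G$, the second from the two terms beside it in Eq. (5), and the third from the gradient term.

The in-plane terms combine into $-2(D-3)k_\parallel^2+2(p_\parallel^2-q_\parallel^2)$, and the last piece vanishes by $p\leftrightarrow q$. From $2p\cdot q=p^2+q^2-k^2$ we have $[p\cdot q]_{311}=(X-C)/2$ and $[p\cdot q]_{221}=X-A/2$. Therefore

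$$
J=8X+2(d-1)C+(d-5)A-2(d-2)[k_\parallel^2]_{221}. \tag{20}
$$

Only the last term distinguishes the two fields. By rotational symmetry, $[k_\parallel^2]_{221}$ equals $2(A-Z)/d$ for M and $Z+(A-Z)/d$ for E. Up to terms that vanish with $\epsilon$, Eq. (13) gives

$$
X=\left(\tfrac12+\tfrac12\epsilon+\tfrac32\epsilon^2\right)A-\tfrac12B,\qquad Z=\left(\tfrac14+\tfrac18\epsilon-\tfrac{13}{16}\epsilon^2\right)A-\tfrac12(C-B),
$$

and hence

$$
\begin{aligned}
J_{\rm M}&=\left(1+\tfrac72\epsilon+\tfrac{139}{12}\epsilon^2\right)A+\tfrac{10}3(C-B),\\
J_{\rm E}&=\left(1+\tfrac72\epsilon+\tfrac{167}{12}\epsilon^2\right)A+\tfrac{14}3(C-B).
\end{aligned} \tag{21}
$$

Let $a=\alpha_sC_F/4\pi$. The mass and the tensor operator are renormalized by $m_0=m(1-3a/\epsilon)$ and $Z_T=1+a/\epsilon$ [13]. The resulting factor $1-2a/\epsilon$ on the one-loop term cancels the pole $2aL/\epsilon$ contained in $A$. It also removes the dependence on the $O(\epsilon)$ part of $I_2$. The remaining divergence is

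$$
\frac{N_cm}{4\pi^2}\left[\frac1\epsilon+a\left(-\frac1{\epsilon^2}+\frac7{2\epsilon}\right)\right]. \tag{22}
$$

It is independent of $T$ and $\mu$ and is the same for both fields, as renormalizability requires. It represents the mixing of $\bar q\sigma_{\mu\nu}q$ with $me_qF_{\mu\nu}$, whose one-loop part appears in Refs. [6, 7]. We subtract it minimally.

The order $g^3$ comes from Debye screening of the static gluon field $A_4$. We obtain it by dimensional reduction [14], as in Ref. [8]. Each eigenvalue of $A_4$ shifts the chemical potential of one colour by $igA_4$. The soft fluctuations satisfy

$$
\langle{\rm tr}\,A_4^2\rangle=-\frac{N_cC_FTm_D}{4\pi},\qquad m_D^2=g^2\left[\left(\frac{N_c}3+\frac{N_f}6\right)T^2+\sum_i\frac{\mu_i^2}{2\pi^2}\right], \tag{23}
$$

where $i$ runs over flavours. Expanding to second order in $A_4$, any one-loop function $\Phi(\mu)$ is replaced by

$$
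\Phi+2\pi aTm_D\,\partial_\mu^2\Phi . \tag{24}
$$

Operators with additional soft fields or derivatives enter at higher order.

For the magnetic field we apply Eq. (24) to $L$. For the electric field, the one-loop condensate is proportional to $\partial\Phi/\partial x_3$, with $\partial_\mu\Phi=L$ evaluated at the local chemical potential. We apply Eq. (24) to this $\Phi$ before taking the gradient. The gradient then also acts on $m_D$, because each $\mu_i$ varies in proportion to its charge $e_i$.

Collecting all terms, we arrive at the main result:

$$
\boxed{\;\tau_{\rm M}=\frac{N_cm}{4\pi^2}\left\{L+a\left[L^2+7L+\frac{139}{12}+\frac{10}3H+2\pi Tm_DL''\right]\right\},\;} \tag{25}
$$

$$
\boxed{\;\tau_{\rm E}-\tau_{\rm M}=\frac{N_cm}{4\pi^2}\,a\left\{\frac73+\frac43H+2\pi TL'\sum_i\frac{e_i}{e_q}\frac{\partial m_D}{\partial\mu_i}\right\}.\;} \tag{26}
$$

Here $m=m(\Lambda)$, and $L$ and $H$ are given by Eqs. (7) and (9). The omitted terms are of order $g^4$, up to logarithms, at fixed $\mu/T$. The sum in Eq. (26) vanishes for $u$, $d$ and $s$ quarks at a common chemical potential.

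For $T/\mu\to0$ we have $L\to2\ln(\Lambda/2\mu)$ and $H\to-7/2$, and the $g^3$ terms vanish. Thus every coefficient has a finite cold limit. This contrasts with the susceptibilities of Ref. [8], which diverge as $\ln T$.

The condensate follows from the known two-loop grand potential at $T=0$ [15]. Its $m^2$ term is $N_cm^2\mu^2[1+a(6L+10)]/4\pi^2$ per flavour, so that

$$
\langle\bar qq\rangle=\frac{N_cm\mu^2}{2\pi^2}\left[1+a(6L+10)\right].
$$

The mass cancels in Eq. (1), and for $N_c=3$ we find

$$
\boxed{\;\chi_{\rm M}=-\frac1{2\mu^2}\left[L-\frac{\alpha_s}{3\pi}\left(5L^2+3L+\frac1{12}\right)\right],\qquad \chi_{\rm E}-\chi_{\rm M}=\frac{7\alpha_s}{18\pi\mu^2}.\;} \tag{27}
$$

Each susceptibility depends on how the divergence (22) is subtracted, but their difference does not. No choice of subtraction makes both vanish in the restored phase.

The splitting can be checked directly at $T=0$, without Eq. (13). By Eq. (20), $J_{\rm E}-J_{\rm M}=-\frac23[4k_4^2-k^2]_{221}$, which is finite. In position space, put $z=\mu(t+ir)=\rho e^{i\theta}$. The Fourier transform of $1/p^4$ is $e^{\mu t}\,{\rm Re}\,E_1(z)/8\pi^2$, where $E_1$ is the exponential integral. That of $(4k_4^2-k^2)/k^2$ is $2(1-4\cos^2\theta)/[\pi^2(t^2+r^2)^2]$. Hence

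$$
\begin{aligned}
(16\pi^2)^2[4k_4^2-k^2]_{221}&=\frac{16}\pi\int_0^\pi d\theta\,(\cos4\theta-\cos2\theta)\,\mathcal N(\theta),\\
\mathcal N(\theta)&=\int_0^\infty\frac{d\rho}\rho\,{\rm Re}\,E_1(z)\,{\rm Re}\,E_1(-z).
\end{aligned} \tag{28}
$$

The divergence of $\mathcal N$ is independent of $\theta$ and drops out. The regulated integral $\int d\rho\,\rho^{\eta-1}E_1(u\rho)E_1(v\rho)$ is homogeneous of degree $-\eta$, and $uv\,\partial_u\partial_v$ turns it into $\Gamma(\eta)(u+v)^{-\eta}$. For $\eta\to0$ these two facts give $\partial_\theta^2\mathcal N=-2\ln(2\sin\theta)$. With the symmetry $\theta\to\pi-\theta$, it follows that

$$
\mathcal N={\rm const}-\frac12\sum_{n\ge1}\frac{\cos2n\theta}{n^3}.
$$

The first line of Eq. (28) then equals $7/2$. Thus $(16\pi^2)^2(J_{\rm E}-J_{\rm M})=-7/3$, in agreement with $\frac73+\frac43H$.

**2SC phase.** We finally include pairing at $T=0$. We use the mean-field approximation with a fixed, momentum-independent gap $\Delta$, again to first order in $m$. The field that penetrates this phase is the rotated photon [16]. In units of the rotated coupling, the paired $u$ and $d$ quarks have charges $\pm\frac12$, while the unpaired ones have charges $1$ and $0$.

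A paired $u$ quark and the charge conjugate $d^c$ of its partner have equal charges, and hence the same Dirac Hamiltonian $h=\gamma_4(i\boldsymbol\gamma\cdot\mathbf P+m)$. They are coupled by $\Delta\,i\gamma_4\gamma_5$, which anticommutes with $h$. In the basis $(u,\,i\gamma_4\gamma_5d^c)$, with Pauli matrices $\rho_i$,

$$
\mathcal H=(h-\mu)\rho_3+\Delta\rho_1 . \tag{29}
$$

We write the tensor coefficient of one paired colour as $mL_{\rm M,E}/4\pi^2$.

In a magnetic field, a level of $h$ with energy $\varepsilon$ has occupation

$$
\frac12\left[1-\frac{\varepsilon-\mu}{\sqrt{(\varepsilon-\mu)^2+\Delta^2}}\right]=\int d\nu\,\omega(\nu-\mu)\,\theta(\nu-\varepsilon),\qquad \omega(\xi)=\frac12\,\partial_\xi^2\sqrt{\xi^2+\Delta^2}.
$$

The response is therefore an average of unpaired ones:

$$
L_{\rm M}=\int d\nu\,\omega(\nu-\mu)\,2\ln\frac{\Lambda}{2|\nu|}. \tag{30}
$$

In an electric field, Eq. (2) corrects $\mathcal G=(ip_4+\mathcal H)^{-1}$ by $-\frac f2(\mathcal Gv\mathcal G^2-\mathcal G^2v\mathcal G)$, where $v=\alpha_3\rho_3$ and $\alpha_3=i\gamma_4\gamma_3$. Integration over $p_4$ gives

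$$
\langle\bar u\sigma_{34}u\rangle=-f\int\!\frac{d^3p}{(2\pi)^3}\sum_{n,n'}\left(\gamma_4\alpha_3\frac{1+\rho_3}2\right)_{n'n}v_{nn'}\,\frac{\theta(\mathcal E_n)-\theta(\mathcal E_{n'})}{(\mathcal E_n-\mathcal E_{n'})^2}. \tag{31}
$$

The levels are $\mathcal E_n=\pm E_s$, with $E_s=\sqrt{(sp-\mu)^2+\Delta^2}$, $p=|\mathbf p|$ and $s=\pm$ the sign of $h$. The Dirac trace is $m(s'-s)/p$, so only $s'=-s$ contributes. The $\rho$ trace, summed with the step functions, is $(c_s-c_{s'})/2$, where $c_s=(sp-\mu)/E_s$. With $W=E_++E_-$ we have $c_+-c_-=dW/dp$, and therefore

$$
L_{\rm E}=4\int_0^{p_{\max}}dp\,\frac{p}{W^2}\frac{dW}{dp}=4\int_0^{p_{\max}}\frac{dp}W-2 . \tag{32}
$$

Matching the free vacuum loop to $\overline{\rm MS}$ fixes $\ln(2p_{\max})=\ln\Lambda+1$.

Both integrals follow from one principal value. With $E=\sqrt{\mu^2+\Delta^2}$ and large $p_{\max}$,

$$
\varphi={\rm P}\!\!\int_{-p_{\max}}^{p_{\max}}\frac{dp}p\sqrt{(p+\mu)^2+\Delta^2}=2\mu\left(1+\ln\frac{2p_{\max}}\Delta\right)-2E\,{\rm arsinh}\frac\mu\Delta .
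$$

Integration by parts in Eq. (30) gives $L_{\rm M}=\partial_\mu\varphi-2$. The identity $1/W=(E_--E_+)/4\mu p$ gives $L_{\rm E}=\varphi/\mu-2$. Explicitly,

$$
L_{\rm M}=2\ln\frac\Lambda\Delta-\frac{2\mu}E\,{\rm arsinh}\frac\mu\Delta,\qquad L_{\rm E}=2\ln\frac\Lambda\Delta+2-\frac{2E}\mu\,{\rm arsinh}\frac\mu\Delta . \tag{33}
$$

These coincide at $\mu=0$, where the gap acts as a Lorentz-invariant mass. Summing over colours with their rotated charges, we obtain

$$
\tau^q_{\rm M,E}=\frac{3m}{4\pi^2}\left[\kappa_qL_{\rm M,E}+(1-\kappa_q)L\right],\qquad\kappa_u=\tfrac12,\quad\kappa_d=1. \tag{34}
$$

For $\Delta\ll\mu$ we have $L_{\rm M}\to L$ and $L_{\rm E}\to L+2$, while the condensate tends to its unpaired value. Hence

$$
\chi^q_{\rm E}-\chi^q_{\rm M}\to-\frac{\kappa_q}{\mu^2}. \tag{35}
$$

The splitting survives at small $\Delta$ because the wave number of the field is sent to zero first. Paired quarks cannot shift their Fermi surface in a weak static potential, whereas unpaired quarks do. At $\mu=500$ MeV, Eq. (35) gives $-2\ {\rm GeV}^{-2}$ for $u$ and $-4\ {\rm GeV}^{-2}$ for $d$. These values are as large as the vacuum susceptibility itself, $|\chi|\approx2\ {\rm GeV}^{-2}$ [6].

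## IV. Summary and conclusions

We have determined the magnetic and electric responses of the quark condensate in three regimes.

In chirally restored QCD, Eqs. (25) and (26) give both tensor coefficients through order $g^3$ for any $\mu/T$, with no model parameters. The susceptibilities stay finite in the chiral limit, and their splitting tends to $7\alpha_s/(18\pi\mu^2)$ in the cold limit. At $\mu=0$, where $H=-7\zeta(3)/4$, Eq. (26) predicts

$$
\tau_{\rm E}-\tau_{\rm M}=-\frac{7[\zeta(3)-1]}{12\pi^3}\,\alpha_sm
$$

for $N_c=3$. This difference needs no additive renormalization and can be tested on the lattice.

In the NG phase of the dipole instanton model, the susceptibilities are exactly equal and constant, as they are in QCD below the onset of baryonic matter. In the mean-field 2SC phase, Lorentz breaking is a leading-order effect.

These results have two limitations. First, the weak-coupling expansion is controlled for $m_D\ll2\pi T$, so Eq. (27) strictly refers to $g\mu\ll T\ll\mu$. Its splitting agrees with the direct two-loop evaluation at $T=0$, but we have not resummed soft gluons for $T\lesssim g\mu$. Second, Eqs. (33)–(35) omit field-induced changes of the mean fields and are not claimed as asymptotic QCD results. Nuclear matter, which lies between the regimes treated here, remains to be studied.
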